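# The Shadow Complexity of the Arborescence Polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shadow complexity of a polytope is the largest number of vertices of its image under a linear map to the plane. The arborescence polytope of a digraph is the Newton polytope of its Laplacian determinant. For digraphs on $n$ vertices, earlier work places its worst-case shadow complexity between $n^{\Omega(\log n)}$ and $n^{O(\log^2 n)}$. We show that it is $n^{\Theta(\log n)}$, and we give matching bounds for shadows of higher dimension. The proof also shows that a minimum-cost arborescence can be found in $\mathsf{AC}^1$, improving the depth of Lovász's parallel algorithm from $O(\log^2 n)$ to $O(\log n)$.

## Introduction

When the costs in a combinatorial optimization problem depend affinely on a parameter, the optimal value is a piecewise linear function of that parameter. Its pieces are given by vertices of a planar projection, or *shadow*, of the polytope of feasible solutions. If that polytope is the Newton polytope of a polynomial with positive coefficients, then substituting bivariate monomials for the variables gives a polynomial whose Newton polygon is such a shadow.

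For undirected spanning trees, the greedy algorithm shows that shadows have polynomially many vertices. For paths in acyclic digraphs the maximum is $n^{\Theta(\log n)}$, by Gusfield [10] and Carstensen [1]. Directed spanning trees, or *arborescences*, generalize both problems, and they inherit Carstensen's lower bound. The best explicit upper bound we know comes from the parallel algorithm of Lovász [14], which has $O(\log n)$ stages, each computing shortest paths. With Mulmuley's counting argument [15] it gives $n^{O(\log^2 n)}$.

We close this gap. Write $\sigma_k(n)$ for the largest number of vertices of a linear image in $\mathbb R^k$ of the arborescence polytope of a digraph on $n$ vertices. Here is a short form of the main result.

**Theorem 2.4.** *For $2\le k\le\sqrt n$, we have $\sigma_k(n)=n^{\Theta(k\log n)}$.*

Shadows are studied in parametric optimization [9, 17] and in algebraic complexity [11, 13], where the $\tau$-conjecture for Newton polygons was recently disproved [7]. Hrubeš and Yehudayoff [11] bounded shadow complexity by monotone formula size. That bound does not help here, since the arborescence polynomial needs exponentially large monotone circuits [12]. They also asked for the shadow complexity of the Birkhoff polytope. We do not settle their question. Theorem 2.4 answers its counterpart for the other classical example of matroid intersection.

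Our proof builds on several known ideas. Contraction of zero-cost cycles is due to Chu and Liu [3] and to Edmonds [4], and the duality behind it to Edmonds and Fulkerson [8]. Contracting a whole shortest-path ball at once is Lovász's idea [14]; see also [6]. For undirected graphs, Shiloach and Vishkin [18] interleave merging with incomplete shortcutting, and Chong, Han, and Lam [2] organize the work by component size. What we add is a way to grow balls without ever finishing a shortest-path computation. We keep a table of upper bounds on distances, and grow each ball only as far as the table can be certified. A bounded number of min-plus products per stage keeps the table accurate enough to double a lower bound on the size of every unfinished component.

Section 1 gives background and the lower bound. Section 2 relates shadows to rounds of comparisons and deduces Theorem 2.4 from the algorithm of the next two sections. Section 3 describes one phase of that algorithm, and Section 4 shows that $\lceil\log n\rceil$ phases suffice.

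The algorithm has a second consequence, given in Section 5. Theorem 5.1 finds a minimum-cost arborescence, for costs written in binary, with unbounded fan-in circuits of polynomial size and depth $O(\log n)$.

## 1. Polyhedral Aspects of Arborescences

Logarithms have base two. Paths are directed and do not repeat vertices.

### 1.1. Arborescences and Laplacians

Let $V$ be a set of $n\ge2$ vertices, one of which is the *root* $r$. An *arc* is a pair $(u,v)$ of distinct vertices with $u\ne r$, and a *digraph* $\Gamma$ is a set of arcs. An *arborescence* is a set $T$ of arcs, exactly one leaving each $u\neq r$, in which every vertex has a path to $r$. The *arborescence polytope* $P(\Gamma)\subset\mathbb R^\Gamma$ is the convex hull of the indicator vectors of the arborescences contained in $\Gamma$.

Attach a weight $w_{uv}$ to each arc, with $w_{uv}=0$ outside $\Gamma$. The *reduced Laplacian* $\mathcal L(w)$ has rows and columns indexed by $V\smallsetminus\{r\}$, diagonal entries $\sum_v w_{uv}$, and off-diagonal entries $-w_{uv}$. Tutte's matrix-tree theorem [19] states that

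$$\det \mathcal L(w)=\sum_{T}\ \prod_{(u,v)\in T}w_{uv},\tag{1}$$

summed over all arborescences. So $P(\Gamma)$ is the Newton polytope of $\det\mathcal L(w)$.

**Example 1.1.** If $V=\{1,2,r\}$ and $\Gamma$ contains all four arcs, then

$$\det \mathcal L(w)=(w_{12}+w_{1r})(w_{21}+w_{2r})-w_{12}w_{21}=w_{12}w_{2r}+w_{21}w_{1r}+w_{1r}w_{2r},$$

and $P(\Gamma)$ is a triangle. ⋄

A *cost* is a real function $c$ on the set of all arcs. For a set $F$ of arcs put $c(F):=\sum_{e\in F}c(e)$, and define

$$\tau(c):=\min\{c(T)\mid T\text{ is an arborescence}\}.$$

If every vertex has a path to $r$ in $F$, then $F$ contains an arborescence. For such $F$,

$$c\ge0\quad\Longrightarrow\quad\tau(c)\le c(F).\tag{2}$$

### 1.2. Shadows

A *$k$-shadow* of $P(\Gamma)$ is its image under a linear map $\pi\colon\mathbb R^\Gamma\to\mathbb R^k$. Thus $\sigma_k(n)$ is the largest number of vertices of a $k$-shadow, over all $\Gamma$ and $\pi$. We always take $k\ge2$. The lower bound rests on the following known result.

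**Proposition 1.2** (Carstensen [1]; see also [16, 9]). *There are constants $\gamma>0$ and $m_0$ such that for every $m\ge m_0$ the following exist: an acyclic digraph with at most $m$ vertices, two of its vertices $s,t$, and arc lengths affine in a parameter $x$, for which the length $\ell(x)$ of a shortest path from $s$ to $t$ has at least $2^{\gamma\log^2m}$ linear pieces.*

We transfer this by the standard reduction from shortest paths to arborescences.

**Corollary 1.3.** *If $m:=\lfloor (n-1)/(k-1)\rfloor\ge m_0$, then $\sigma_k(n)\ge2^{\gamma(k-1)\log^2m}$.*

*Proof.* Take the digraph of Proposition 1.2, and delete the arcs entering $s$ or leaving $t$. Let $N$ be the number of pieces of $\ell$, and let $I$ be a compact interval whose interior meets all of them. Choose a topological numbering $\nu$, and add $M(\nu(v)-\nu(u))$ to the length of each arc $(u,v)$. This changes $\ell$ by a constant, and for large $M$ all lengths are positive on $I$. Add an arc of cost zero to $s$ from each vertex other than $s$ and $t$.

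Form $\Gamma$ from $k-1$ copies of the result by identifying all copies of $t$ with $r$. The $i$th copy uses the parameter $x_i$. Bring the number of vertices up to $n$ with new vertices, each having a single arc, of cost zero, to $r$.

An arborescence in $\Gamma$ contains a path from each copy of $s$ to $r$, and these paths use none of the added arcs. Together with (2), this shows that for $x\in I^{k-1}$ the least cost of an arborescence in $\Gamma$ is $\ell(x_1)+\dots+\ell(x_{k-1})$.

Write the costs as $a+\sum_i x_ib_i$, and let $\pi:=(b_1,\dots,b_{k-1},a)$. The least cost is also the minimum of $(x,1)\cdot z$ over the vertices $z$ of $\pi(P(\Gamma))$. It agrees with $N^{k-1}$ distinct affine functions on nonempty open sets, and each of these must come from a different vertex. ∎

## 2. Comparison Schemes

We bound shadows by showing that $\tau$ can be evaluated with few rounds of comparisons.

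### 2.1. Counting cells

**Definition 2.1.** A *comparison scheme* of *width* $q\ge2$ with $R$ *rounds* is a deterministic procedure that receives a cost $c$. In each round it selects at most $q$ linear forms in $c$ and learns the signs of their pairwise differences. After the last round it outputs a linear form whose value at $c$ is $\tau(c)$. Its selections and its output depend only on the signs already learned. ⋄

The next argument is the cell count used by Mulmuley [15].

**Proposition 2.2.** *If there is a comparison scheme of width $q$ with $R$ rounds for costs on $n$ vertices, then $\sigma_k(n)\le2q^{2(k-1)R}$.*

*Proof.* Let $Q=\pi(P(\Gamma))$ be a $k$-shadow. Each vertex $z$ of $Q$ is the unique minimizer of $y\cdot z$ for all $y$ in a nonempty open cone. Choose a point $y_z$ of this cone with last coordinate $\pm1$. Let $H\subset\mathbb R^k$ be one of the two hyperplanes $y_k=\pm1$. It suffices to show that at most $q^{2(k-1)R}$ vertices have $y_z\in H$.

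For $y\in H$, let $c_y$ be the cost equal to $\pi^{\mathsf T}y$ on $\Gamma$ and to a constant $M$ on all other arcs. It is an affine function of $y$. If $M$ is large, then $\tau(c_y)=y\cdot z$ for $y$ near $y_z$, for each of the finitely many $y_z\in H$.

We construct, for $i=0,\dots,R$, a family of disjoint open convex cells with dense union in $H$, such that the outcomes of the first $i$ rounds on $c_y$ are constant on each cell. Start with $H$. On a given cell, the next round tests at most $h:=\binom q2$ fixed affine functions of $y$. The nonconstant ones define at most $h$ hyperplanes. These cut the cell into at most

$$\sum_{j=0}^{k-1}\binom hj\le(h+1)^{k-1}\le q^{2(k-1)}$$

open cells. So at most $q^{2(k-1)R}$ cells remain at the end, and $\tau(c_y)$ is affine on each.

Every neighborhood of a point $y_z\in H$ meets a final cell, so one of these affine functions is $y\mapsto y\cdot z$. As $H$ spans $\mathbb R^k$, that function determines $z$. ∎

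### 2.2. The main theorem

The following is proved in Section 4.

**Proposition 2.3.** *There is a comparison scheme of width $n^3$ with $7\lceil\log n\rceil+2$ rounds.*

**Theorem 2.4.** *For all $n,k\ge2$,*

$$\sigma_k(n)\le2\,n^{6(k-1)(7\lceil\log n\rceil+2)}.$$

*For each fixed $\varepsilon>0$, we have $\sigma_k(n)=n^{\Theta(k\log n)}$ as $n\to\infty$, uniformly for $2\le k\le n^{1-\varepsilon}$.*

*Proof.* The upper bound follows from Propositions 2.2 and 2.3. If $k\le n^{1-\varepsilon}$, then the number $m$ in Corollary 1.3 is at least $\lfloor n^\varepsilon\rfloor$, which gives the lower bound. ∎

Proposition 2.3 is itself optimal up to a constant factor in the number of rounds.

**Corollary 2.5.** *Every comparison scheme of width polynomial in $n$ has $\Omega(\log n)$ rounds.*

*Proof.* For large $n$, Corollary 1.3 and Proposition 2.2 with $k=2$ give $2q^{2R}\ge2^{\gamma\log^2(n-1)}$. ∎

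We restate the upper bound in terms of determinants.

**Corollary 2.6.** *Suppose that each nonzero weight $w_{uv}$ is a positive multiple of a Laurent monomial in $k$ variables.*

*(i) The Newton polytope of $\det\mathcal L(w)$ has $n^{O(k\log n)}$ vertices.*

*(ii) If all $w_{ur}$ vanish, then the same holds for the coefficient of each power of $\lambda$ in $\det(\lambda I+\mathcal L(w))$.*

*Proof.* No terms of (1) cancel, so the Newton polytope in (i) is a $k$-shadow.

For (ii), give each arc $(u,r)$ the weight $\lambda$, and let $\Gamma$ be the set of arcs of nonzero weight. By (1), the coefficient of $\lambda^j$ is a sum over the arborescences with $j$ arcs entering $r$. Let $P_j$ be the convex hull of their indicator vectors.

Deleting the arcs entering $r$ identifies the arborescences in $\Gamma$ with the common independent sets of a graphic matroid and a partition matroid. Edmonds [5] proved that the convex hull of the common independent sets of two matroids is the intersection of their independence polytopes. Applying this to our matroids and to their truncations at rank $n-1-j$ shows that $P_j$ is the section of $P(\Gamma)$ by the hyperplane $\sum_ux_{ur}=j$.

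The Newton polytope in (ii) is therefore a hyperplane section of a $(k+1)$-shadow. Each of its vertices is a vertex of that shadow or the point where an edge crosses the hyperplane. So it has at most $\sigma_{k+1}(n)^2$ vertices. ∎

## 3. Balls Around Traps

In this section $c\ge0$. We regard $c$ as a $V\times V$ matrix, with $c(u,u)=0$ and $c(r,v)=\infty$ for $v\ne r$. Matrix powers use the min-plus product

$$(AB)(u,v)=\min_x\,\bigl(A(u,x)+B(x,v)\bigr).$$

Write $\operatorname{dist}(u,v)$ for the least cost of a path from $u$ to $v$, and put $\operatorname{dist}(K,v):=\min_{u\in K}\operatorname{dist}(u,v)$.

### 3.1. Traps and their radii

A *zero arc* or *zero path* is one of cost zero. A set of vertices is *closed* if no zero arc leaves it. The minimal nonempty closed sets are the terminal strong components of the digraph of zero arcs. They are pairwise disjoint, one of them is $\{r\}$, and every vertex has a zero path to at least one of them. We call those other than $\{r\}$ *traps*. By (2),

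$$\text{if there is no trap, then }\tau(c)=0.\tag{3}$$

**Definition 3.1.** A *state* is a triple $(V,c,D)$, where $c\ge0$ is a cost and $D$ is a matrix with $\operatorname{dist}\le D\le c$ entrywise. A trap $K$ is *visible* if $D$ vanishes on $K\times K$. For a visible trap $K$, set

$$\delta_K(v):=\min_{u\in K}D(u,v),\qquad B_K:=\{v\mid D(v,u)=0\text{ for some }u\in K\}.$$

An arc $(u,v)$ with $u\in B_K$ is a *stop* for $K$ if

$$v\notin B_K\qquad\text{or}\qquad\delta_K(u)+c(u,v)<\delta_K(v).$$

The *radius* and the *ball* of $K$ are

$$\rho_K:=\min\{\delta_K(u)+c(u,v)\mid(u,v)\text{ is a stop for }K\},\qquad X_K:=\{v\mid\delta_K(v)<\rho_K\}.\quad ⋄$$

A stop either leaves the set of vertices known to return to $K$ at no cost, or exposes an error in $\delta_K$. Since $r\notin B_K$, every arc from $K$ to $r$ is a stop, so $\rho_K$ is finite.

**Example 3.2.** Let $V=\{1,\dots,n\}$ with $r=n\ge5$. Put $c(i,i+1)=1$ for $i<n$ and $c(i,1)=0$ for $1<i<n$, and give all other arcs cost $2n$. Then $\tau(c)=n-1$, and the only trap is $K=\{1\}$.

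Take $D=c^2$. Then $B_K=\{1,\dots,n-1\}$, and $\delta_K$ has values $0,1,2,2n,\dots,2n$. The cheapest stop is $(3,4)$, so $\rho_K=3$ and $X_K=\{1,2,3\}$. ⋄

Although $D$ is only an estimate, it identifies a true ball.

**Lemma 3.3.** *Let $K$ be a visible trap.*

*(i) We have $X_K=\{v\mid\operatorname{dist}(K,v)<\rho_K\}$, and $\delta_K(v)=\operatorname{dist}(K,v)$ on $X_K$.*

*(ii) The set $X_K$ is closed, and $K\subset X_K\subset B_K$. In particular, $r\notin X_K$.*

*(iii) Balls of distinct visible traps are disjoint.*

*Proof.* We first show that if $\operatorname{dist}(K,v)<\rho_K$, then $v\in B_K$ and $\delta_K(v)=\operatorname{dist}(K,v)$. This holds for $v\in K$. Proceed by induction along a shortest path from $K$, with last arc $(u,v)$. Then $u\in B_K$ and

$$\delta_K(u)+c(u,v)=\operatorname{dist}(K,v)<\rho_K,$$

so $(u,v)$ is not a stop. Hence $v\in B_K$ and $\delta_K(v)\le\operatorname{dist}(K,v)$. The reverse inequality holds for every vertex, since $D\ge\operatorname{dist}$. This proves (i) and the inclusion $X_K\subset B_K$.

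By (i), $X_K$ is closed. If an arc has $\delta_K(u)+c(u,v)=0$, then $u,v\in K$ because $K$ is closed, and the arc is not a stop. Thus $\rho_K>0$ and $K\subset X_K$, which completes (ii).

Suppose that $v\in X_K\cap X_{K'}$. Then $v$ has a zero path to a vertex $u\in K'$. As $X_K$ is closed, $u\in X_K\subset B_K$, so $u$ has a zero path to $K$. As $K'$ is closed, it meets $K$, and so $K'=K$. ∎

### 3.2. Contracting the balls

**Definition 3.4.** A *phase* transforms a state $(V,c,D)$ into a triple $(V',c',D')$ as follows. The set $V'$ is the partition of $V$ into the balls of all visible traps and the remaining singletons. We call these remaining singletons *plain*. The root is $\{r\}$, and $[u]$ denotes the part containing $u$.

Put $p(u):=\rho_K-\delta_K(u)$ if $u\in X_K$, and $p(u):=0$ if $u$ lies in no ball. For an arc $(X,Y)$ on $V'$, define

$$c'(X,Y):=\min_{u\in X,\,v\in Y}\bigl(c(u,v)-p(u)\bigr).\tag{4}$$

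Extend $c'$ to a matrix as before, and set

$$E(X,Y):=\min\Bigl\{c'(X,Y),\ \min_{u\in X,\,v\in Y}D(u,v)\Bigr\},\qquad D':=E^{16}.\quad ⋄\tag{5}$$

**Lemma 3.5.** *The triple $(V',c',D')$ is a state, and*

$$\tau(c)=\tau(c')+\sum_{K\text{ visible}}\rho_K.$$

*Proof.* If $u\in X_K$ and $v\notin X_K$, then Lemma 3.3(i) gives $\delta_K(u)+c(u,v)\ge\operatorname{dist}(K,v)\ge\rho_K$. Thus $c'\ge0$.

Since $p\ge0$, we have $c'([u],[v])\le c(u,v)$ for all $u,v$. Writing $\operatorname{dist}'$ for distances under $c'$, we get

$$\operatorname{dist}'([u],[v])\le\operatorname{dist}(u,v)\le D(u,v).$$

So $\operatorname{dist}'\le E\le c'$. The triangle inequality and the zero diagonal of $E$ then give $\operatorname{dist}'\le E^{16}\le E$. Hence $(V',c',D')$ is a state.

To bound $\tau(c)$ above, take an optimal arborescence for $c'$. Replace each of its arcs $(X,Y)$ by an arc $(u,v)$ attaining the minimum in (4). If $X=X_K$ is a ball, add a shortest path from $K$ to $u$ and all zero arcs inside $X_K$. By Lemma 3.3, every vertex of $X_K$ has a zero path inside $X_K$ to every vertex of $K$, so it can now reach $u$. The arcs used for $X$ cost

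$$\delta_K(u)+c(u,v)=c'(X,Y)+\rho_K.$$

In the resulting set of arcs every vertex reaches $r$, and (2) gives $\tau(c)\le\tau(c')+\sum\rho_K$.

For the reverse inequality, let $f_K(v):=\min\{\operatorname{dist}(K,v),\rho_K\}$. Define

$$\tilde c(u,v):=c(u,v)-\max\{0,\,f_K(v)-f_K(u)\}\qquad\text{if }u\in X_K,$$

and $\tilde c(u,v):=c(u,v)$ if $u$ lies in no ball. By the triangle inequality, $\tilde c\ge0$.

Let $T$ be an arborescence on $V$. Follow $T$ from a vertex of $K$ until it first leaves $X_K$. All these arcs have tails in $X_K$, and along them $f_K$ goes from $0$ to $\rho_K$. Since the balls are disjoint,

$$c(T)\ge\tilde c(T)+\sum\rho_K.$$

If an arc $(u,v)$ joins distinct parts, then $\tilde c(u,v)=c(u,v)-p(u)\ge c'([u],[v])$. The images of such arcs of $T$ connect every part to the root, so $\tilde c(T)\ge\tau(c')$ by (2). ∎

## 4. Doubling

We measure progress by counting original vertices. Initially every vertex has *mass* one. The mass of a set of vertices, and in particular of a part created in a phase, is the sum of the masses of its members. Masses occur only in the analysis, and the algorithm never computes them.

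**Definition 4.1.** A state $(V,c,D)$ has *level* $L$ if the following hold.

(a) Every trap has mass at least $L$.

(b) If $Q$ is a path from $u$ to $v$ whose interior vertices have total mass less than $2L$, then $D(u,v)\le c(Q)$. ⋄

Each of the two conditions is needed to improve the other.

**Lemma 4.2.** *If $(V,c,D)$ has level $L$, then every trap of $c'$ has mass at least $2L$.*

*Proof.* Suppose that some trap of $c'$ has mass less than $2L$, and let $U\subset V$ be the union of its parts. Then $r\notin U$. A zero arc of $c$ either stays in one part or maps to a zero arc of $c'$, so $U$ is closed for $c$. Hence $U$ contains a trap $K$ of $c$, and by (a) it contains only one.

Condition (b) applies to every path inside $U$. In particular, $K$ is visible. Every vertex of $U$ has a zero path to $K$, which stays inside $U$, so

$$U\subset B_K.$$

Also $X_K\subset U$, since $X_K$ is the part containing $K$.

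Let $(u,v)$ be a stop with $\delta_K(u)+c(u,v)=\rho_K$. Then $\operatorname{dist}(K,v)\le\rho_K$. Let $Q$ be a shortest path from $K$ to $v$. We claim that $Q$ lies in $U$. It starts there, so consider an arc $(x,y)$ of $Q$ with $x\in U$. If $y\in X_K$, then $y\in U$. Otherwise $\operatorname{dist}(K,y)=\rho_K$, and there are two cases.

- If $x\in X_K$, then $c(x,y)=\rho_K-\delta_K(x)=p(x)$. So $([x],[y])$ is a zero arc of $c'$, and $y\in U$.
- If $x\notin X_K$, then $\operatorname{dist}(K,x)=\rho_K$. So $c(x,y)=0$, and again $y\in U$.

This proves the claim. Therefore $v\in B_K$, and (b) gives

$$\delta_K(v)\le c(Q)\le\rho_K=\delta_K(u)+c(u,v).$$

So $(u,v)$ is not a stop, a contradiction. ∎

A contraction can shorten paths and so spoil the table $D$. By (a), a path of small mass meets only a few of the contracted balls, which limits the repair needed.

**Lemma 4.3.** *Suppose that $(V,c,D)$ has level $L$. If $Q$ is a path in $V'$ from $X$ to $Y$ whose interior has mass less than $4L$, then $D'(X,Y)\le c'(Q)$.*

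*Proof.* Each ball contains a trap and so has mass at least $L$. Thus at most three interior vertices of $Q$ are balls. Allowing also for the two endpoints, at most eight arcs of $Q$ are incident to a ball. The other arcs form at most four subpaths, all of whose vertices are plain.

At most one of these subpaths has interior mass $2L$ or more. If there is one, cut it at the first interior vertex where the accumulated interior mass reaches $2L$. Both halves have interior mass less than $2L$.

We have now cut $Q$ into at most eight single arcs and at most five subpaths on plain vertices. For a single arc, $E\le c'$ by (5). Each of the subpaths is also a path in $V$, with the same cost and the same masses. By (b) and (5), the entry of $E$ at its endpoints is at most its cost.

So $Q$ is a concatenation of at most $13$ pieces, each costing at least the corresponding entry of $E$. As $E$ has zero diagonal, $E^{16}(X,Y)\le c'(Q)$. ∎

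**Theorem 4.4.** *Let $c\ge0$ be a cost on $n$ vertices. Starting from the state $(V,c,c^2)$, perform $\lceil\log n\rceil$ phases. Then $\tau(c)$ is the sum of all the radii computed in these phases.*

*Proof.* The initial state has level $1$, because a path with interior mass less than $2$ has at most two arcs. By Lemmas 4.2 and 4.3, a phase turns a state of level $L$ into one of level $2L$. The last state therefore has level at least $n$.

The vertices other than the root have total mass $n-1$, so the last state has no trap. By (3) its optimal cost is zero. Now apply Lemma 3.5 to each phase. ∎

*Proof of Proposition 2.3.* One round finds the least arc cost $\mu$. Subtracting $\mu$ from every arc makes $c$ nonnegative and lowers $\tau(c)$ by $(n-1)\mu$. A min-plus square takes one round, which compares the at most $n^3$ finite sums $A(u,x)+A(x,v)$. So the initial state is known after two rounds.

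Suppose that the partition and the finite entries of the current state are known, the latter as linear forms in the original cost. A phase then takes seven rounds.

1. Compare the finite entries of $D$, which include $0$. This determines the visible traps (see Lemma 5.2 below), the sets $B_K$, and the forms $\delta_K(v)$.
2. Compare all finite sums $\delta_K(u)+c(u,v)$, including those with $u=v$. There are at most $n^3$. This determines the stops, radii, and balls.
3. Compare the at most $2n^2\le n^3$ finite quantities $c(u,v)-p(u)$ and $D(u,v)$. This determines $c'$ and $E$.
4. Square $E$ four times, using four rounds.

By Theorem 4.4, after $\lceil\log n\rceil$ phases we may output $(n-1)\mu$ plus the sum of the radii. ∎

## 5. Parallel Complexity

A comparison scheme may do unlimited combinatorial work between rounds. Our phases need very little. In particular, they compute no transitive closure.

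**Theorem 5.1.** *There is a logspace-uniform family of unbounded fan-in Boolean circuits, of size polynomial in $n$ and $b$ and of depth $O(\log n)$, that solves the following problem. Given a rooted digraph $\Gamma$ on $n$ vertices with $b$-bit integer costs, output a minimum-cost arborescence in $\Gamma$, or report that none exists.*

The proof uses a local test for visible traps.

**Lemma 5.2.** *In a state $(V,c,D)$, let $Z(u):=\{v\mid D(u,v)=0\}$. A vertex $u\ne r$ lies in a visible trap if and only if $Z(v)=Z(u)$ for all $v\in Z(u)$. That trap is then $Z(u)$.*

*Proof.* Let $K$ be a visible trap and $v\in K$. Visibility gives $K\subset Z(v)$. Since $K$ is closed and $D\ge\operatorname{dist}$, we also have $Z(v)\subset K$.

Conversely, suppose that the condition holds, and set $K:=Z(u)$, which contains $u$. Then $D$ vanishes on $K\times K$, so any two vertices of $K$ are joined by a zero path. As $D\le c$, no zero arc leaves $K$. So $K$ is a visible trap. ∎

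*Proof of Theorem 5.1.* Add a constant to all costs so that they lie in $[0,C]$, where $C=2^{b+1}$, and give each arc outside $\Gamma$ the cost $nC+1$. If $\Gamma$ contains an arborescence, then every optimal arborescence lies in $\Gamma$.

List all arcs as $e_1,\dots,e_a$, and put

$$\hat c(e_i):=2^a c(e_i)+2^{i-1}.$$

Then $\hat c(T)$ is $2^ac(T)$ plus an integer less than $2^a$ whose binary digits are the indicator vector of $T$. So the last $a$ bits of $\tau(\hat c)$ describe an optimal arborescence for $c$, and we can test whether it lies in $\Gamma$. It remains to compute $\tau(\hat c)$.

We use Theorem 4.4, and represent each part by its least original vertex. Equations (4) and (5) show that no finite entry of any state exceeds $\max\hat c$. The same holds for each radius, since arcs from a trap to the root are stops. So all numbers have polynomially many bits.

Addition, subtraction, and comparison of two integers have uniform circuits of constant depth and polynomial size. So does the minimum of polynomially many integers, by comparing all pairs. Lemma 5.2 and Definitions 3.1 and 3.4 express a phase as a bounded composition of these operations and of quantifiers over vertices. Each phase thus has constant depth and polynomial size.

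There are $\lceil\log n\rceil$ phases. A balanced tree of additions sums the at most $n\lceil\log n\rceil$ radii in depth $O(\log n)$. ∎

**Example 5.3.** Return to Example 3.2. The algorithm of Chu, Liu, and Edmonds contracts $n-2$ cycles there, one after another, each adding one vertex to the component of vertex $1$.

Our first phase contracts $X=\{1,2,3\}$ and records the radius $3$. It leaves $c'(X,4)=c'(4,X)=0$, so the new trap is $\{X,4\}$, and $\tau(c')=n-4$, as Lemma 3.5 requires. Meanwhile the squarings extend the range of $D$ along the untouched path $5\to6\to\dots\to n$. This work is kept after each contraction, which is why later phases can absorb longer and longer stretches of the path. ⋄

**Remark 5.4.** The argument depends on contractions being permanent, so that mass only accumulates. In the assignment problem an augmenting path may undo earlier choices, and we know of no analogue of Lemma 4.2. Our method therefore gives no bound for the Birkhoff polytope. ⋄
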